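\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\Prob}{\mathbb P}
\newcommand{\lu}{\mathsf u}
\newcommand{\ls}{\mathsf s}

\title{Hitting Times and the Optimal Exponent for Matchings\\
in Percolated Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected simple vertex-transitive graph of order $n$ and degree
$d$, and form $G_p$ by deleting edges independently with probability $q=1-p$.
Cao, Lu, and Zhao proved that if $q^d\le n^{-(5A+250)}$, then with probability
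at least $1-n^{-A}$ the graph $G_p$ has a perfect matching ($n$ even) or is
factor-critical ($n$ odd). We show that vertices of too small a degree account
for the whole failure probability, up to an error
\[
 O\bigl(nq^{d-1}/d+nq^{(1+c)d}\bigr),
\]
where $c>0$ is absolute. It follows that $5A+250$ can be replaced by the optimal
exponent $2A+2$ as soon as $n$ or $A$ exceeds an absolute constant. It also
follows that, with high probability, the random subgraph process acquires a
perfect matching when it reaches minimum degree one, if $n$ is even and
$dn^{-1/d}\to\infty$, and becomes factor-critical when it reaches minimum degree
two, if $n$ is odd and $d\to\infty$. Both degree conditions are best possible.
\end{abstract}

\section{Introduction}

A graph is \emph{vertex-transitive} when its automorphism group has a single
orbit on the vertices. Lov\'asz asked whether every connected graph of this kind
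has a Hamilton path, and the question has a probabilistic counterpart. Give the
edges of a graph $G$ independent uniform weights in $[0,1]$, and let $G_p$ be the
spanning subgraph formed by the edges of weight at most $p$. Throughout,
$q:=1-p$.

\begin{conjecture}[Bedert, Dragani\'c, M\"uyesser, and
Pavez-Sign\'e~\cite{BDMP}]\label{conj:ham}
For some constant $C$, if $G$ is a connected Cayley graph of order $n$ and degree
$d$ and $pd\ge C\log n$, then $G_p$ is Hamiltonian with high probability.
\end{conjecture}

Brada\v{c} and Janzer~\cite{BJ} confirmed this when $pd\ge((n/d)\log n)^C$.
Cao, Lu, and Zhao~\cite{CLZ} established its consequence for matchings, for all
vertex-transitive hosts. Let $\tau\in\{0,1\}$ be the parity of $n$. In their
terminology, a graph of order $n$ is \emph{parity-perfect} if $\tau=0$ and it has
a perfect matching, or $\tau=1$ and it is factor-critical, that is, all its
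vertex-deleted subgraphs have perfect matchings. Such a graph has minimum degree
greater than $\tau$ when $n\ge2$.

\begin{theorem}[Cao, Lu, and Zhao~\cite{CLZ}]\label{thm:clz}
Let $A>0$, and let $G$ be a connected simple vertex-transitive graph of degree $d$
and order $2\le n\le N$. If $q^d\le N^{-(5A+250)}$, then $G_p$ is parity-perfect
with probability at least $1-N^{-A}$.
\end{theorem}

Writing $C_*(A)$ for the infimum of the exponents that can replace $5A+250$, they
observed that odd cycles give $C_*(A)\ge2A+2$. They asked whether this is the
truth \cite[Problem~5.5]{CLZ}, and for which degrees the condition $nq^d\to0$ is
already sufficient \cite[Problem~5.4]{CLZ}.

Sharper results are known for particular hosts. A perfect matching typically
appears at the moment when the last isolated vertex disappears if the host is
complete~\cite{BT}, a hypercube~\cite{Bol}, a Cartesian product of many connected
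regular graphs of bounded order~\cite{DG}, or a very dense regular bipartite
graph~\cite{GLS}. For spectral expanders there is a hitting-time theorem for
Hamilton cycles~\cite{CCIW}. On the other hand, Glebov, Luria, and
Simkin~\cite{GLS} found regular bipartite hosts of nearly linear degree for which
the two times are far apart. Our main result requires neither expansion nor
density.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that, for every connected simple
vertex-transitive graph $G$ of order $n\ge2$ and degree $d$ and every
$p\in[0,1]$,
\[
 \Prob\bigl(\exists\, r\ge p:\ \delta(G_r)>\tau
 \text{ and $G_r$ is not parity-perfect}\bigr)
 \le Cn\Bigl(\frac{q^{d-1}}{d}+q^{(1+c)d}\Bigr).
\]
In particular, the probability that $G_p$ is not parity-perfect exceeds
$\Prob(\delta(G_p)\le\tau)$ by at most the right-hand side.
\end{theorem}

The first consequence determines the exponent in Theorem~\ref{thm:clz}.

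\begin{corollary}\label{cor:exponent}
There is an absolute constant $N_0$ such that Theorem~\ref{thm:clz} holds with
$2A+2$ in place of $5A+250$ whenever $N^{A+1}\ge N_0$. Thus $2A+2$ is the optimal
exponent for every $A>0$ when $N\ge N_0$, and $C_*(A)=2A+2$ for all
$A\ge\log_2N_0$.
\end{corollary}

\begin{proof}
Put $x=q^d$. It suffices to bound the failure probability by $n\sqrt x$ for
$x\le N_0^{-2}$. If $d\le2$, it is at most $nq\le n\sqrt x$. If $d\ge3$, then
$q^{d-1}\le x^{2/3}$ and $pd\le\log(1/x)$. Since
$\Prob(\delta(G_p)\le1)\le n(1+pd)q^{d-1}$, Theorem~\ref{thm:main} gives the bound
$n(1+2C+\log(1/x))x^{2/3}$, which is at most $n\sqrt x$ for small $x$.
\end{proof}

The second consequence is a hitting-time theorem.

\begin{corollary}\label{cor:hitting}
Consider a sequence of connected simple vertex-transitive graphs $G$ with order
$n\to\infty$ and degree $d$. Suppose that $n$ is even and $dn^{-1/d}\to\infty$, or
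that $n$ is odd and $d\to\infty$. Then, with high probability,
\[
 \min\{r:G_r\text{ is parity-perfect}\}=\min\{r:\delta(G_r)>\tau\}.
\]
\end{corollary}

The condition $dn^{-1/d}\to\infty$ holds whenever
$d\ge(1+\epsilon)\log n/\log\log n$. Under this condition $nq^d\to0$ implies a
perfect matching with high probability. For odd $n$ the correct hypothesis is
$n\Prob(\Bin(d,p)\le1)\to0$. In particular, if $d/\log n\to\infty$, then
$(\log n)/d$ is a sharp threshold for either parity, whereas
Theorem~\ref{thm:clz} gives an upper bound $250$ times as large.
Proposition~\ref{prop:sharp} shows that neither degree condition can be weakened,
and that the term $nq^{d-1}/d$ cannot be removed.

The proof starts from the description of minimal obstructions by Tutte barriers
in~\cite{CLZ}. There, obstructions of size $kd$ are counted at a cost of
$n^{O(k)}$, which is too much at the true threshold. We describe an obstruction
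approximately at a cost of at most $n^{k/100}$, and then correct the
approximation, in the spirit of Sapozhenko's container method~\cite{Sap}.
Minimality forces the errors to be connected to known edges. Inside a sparse
random supergraph of $G_p$, each error can therefore be located at a
polylogarithmic cost. This works unless $G$ resembles a long cycle, in which case
we use a structure theorem of DeVos and Mohar~\cite{DM}.

Section~\ref{sec:prelim} contains the general tools. Section~\ref{sec:obs}
describes the obstructions, and Section~\ref{sec:random} counts them and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:hitting}. Section~\ref{sec:end}
gives the extremal examples.

\section{Preliminaries}\label{sec:prelim}

We write $\partial X$ for the set of edges leaving $X$, $e(X)$ for the number of
edges inside $X$, and $\odd(J)$ for the number of odd components of $J$. A
\emph{block system} is a vertex partition invariant under all automorphisms. In a
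vertex-transitive graph the stabilizer of a block is transitive on that block. A
\emph{preclusion set} of a parity-perfect graph is an edge set whose deletion
destroys this property.

\subsection{Probabilistic and matching criteria}

If $Z$ is binomial and $m\ge\mathbb EZ$, the Chernoff bounds~\cite{JLR} give
$\Prob(Z\ge2m)\le e^{-m/3}$ and
$\Prob(Z\le\mathbb EZ-\epsilon m)\le e^{-\epsilon^2m/2}$.

By Tutte's theorem, a graph $J$ on a vertex set $V$ of size $n\ge2$ is
parity-perfect if and only if $\odd(J-U)\le|U|-\tau$ for all $U\subseteq V$, where
$U\ne\emptyset$ if $\tau=1$; see \cite[Section~2.1]{CLZ}. As factor-critical
graphs are connected, we obtain the following.

\begin{lemma}\label{lem:tutte}
Let $\mathcal C\ne\{V\}$ be a nonempty family of disjoint odd subsets of
$V\setminus U$ with $|\mathcal C|\ge|U|+1-\tau$. If every edge of $J$ leaving a
member of $\mathcal C$ ends in $U$, then $J$ is not parity-perfect.
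\end{lemma}

A parity-perfect graph also satisfies Hall's condition $|N(X)|\ge|X|$: if
$\tau=1$ and $X\neq V$, use a matching that misses only a vertex outside $X$.

\subsection{Vertex-transitive structure and small cuts}

A connected simple vertex-transitive graph of degree $d$ is $d$-edge-connected and
parity-perfect \cite[Sections~3.3 and~3.5]{GR}. The next lemma is the classical
uncrossing argument of Mader and Watkins; compare~\cite{HJ}. Among the sets $X$
with $a\le|X|\le|V(H)|-a$ and $|\partial X|$ minimum, call a smallest one an
\emph{$a$-atom} of $H$.

\begin{lemma}\label{lem:atom}
In a vertex-transitive graph $H$, the images of an $a$-atom with at least $2a-1$
vertices form a block system.
\end{lemma}

\begin{proof}
Let $X\ne Y$ be intersecting images. Both have at most $|V(H)|/2$ vertices. If
$|X\cap Y|\ge a$, then at least $a$ vertices lie outside $X\cup Y$, and
$|\partial(X\cap Y)|+|\partial(X\cup Y)|\le|\partial X|+|\partial Y|$ shows that
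$X\cap Y$ is a smaller minimizer. Otherwise
$|X\setminus Y|=|Y\setminus X|\ge a$, and
$|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le|\partial X|+|\partial Y|$
shows the same for $X\setminus Y$.
\end{proof}

Case (i) below strengthens \cite[Lemma~2.7]{CLZ}.

\begin{lemma}\label{lem:cuts}
Let $H$ be a connected simple vertex-transitive graph of degree $d$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $d\ge3$ and $(a,\theta)=(2,2d-2)$, or
\item $d\ge4$, $H$ is bipartite, and $(a,\theta)=(3,3d-4)$.
\end{enumerate}
If $a\le|X|\le|V(H)|-a$ and $|\partial X|<\theta$, then $X$ is a union of blocks
of a system, independent of $X$, in which each vertex has exactly one neighbour
outside its block. The blocks have at most $|\partial X|$ vertices.
\end{lemma}

\begin{proof}
Put $m_0=\theta-d+2$, so that $2a-1\le m_0$ and $\theta<2m_0$. Any $z$ vertices
span at most $f(z)$ edges, where $f(z)=\binom z2$ in (i) and
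$f(z)=\lfloor z^2/4\rfloor$ in (ii). We have
\begin{align}
 dz-2f(z)&\ge\theta &&(a\le z<m_0),\label{eq:cut1}\\
 (d-1)z-2f(z)&\ge z+d-2\ge z\theta/m_0 &&(1\le z<\theta/2).\label{eq:cut2}
\end{align}
Indeed, \eqref{eq:cut1} follows by concavity, treating odd and even $z$ separately
in (ii). The first part of \eqref{eq:cut2} says $(z-1)(d-2)\ge2f(z)$. This is
clear in (i). In (ii), check $z\le5$ directly and use $d-2\ge(2z-1)/3$ for
$z\ge6$.

By \eqref{eq:cut1}, an $a$-atom has $m\ge m_0$ vertices, so it is a block. Its
boundary is smaller than $2m$. Hence each of its vertices has exactly one outside
neighbour, and its boundary has size $m\le|\partial X|$.

Suppose that $X$ splits some block. In each split block, move the smaller piece to
the other side. By \eqref{eq:cut2}, each such move lowers the boundary by at least
$d-2$. If the resulting union of blocks is nonempty and proper, then
$|\partial X|\ge m+d-2\ge\theta$. Otherwise, after complementing, $X$ contains at
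most half of each block. Then \eqref{eq:cut1} gives $|X|\ge m_0$, and
\eqref{eq:cut2} gives $|\partial X|\ge|X|\theta/m_0\ge\theta$. Both outcomes are
contradictions.
\end{proof}

If a set $X$ as in case (i) exists, we call $H$ \emph{reducible} and the blocks
its \emph{atoms}. Graphs of odd order, triangle-free graphs, and edge-transitive
graphs are irreducible. In case (ii) the blocks induce regular bipartite graphs,
so $X$ has equally many vertices in the two colour classes.

\begin{theorem}[DeVos and Mohar~\cite{DM}]\label{thm:dm}
Let $Q$ be a finite connected vertex-transitive graph. Let $X$ be a connected set
of at most half its vertices, with exactly $k$ neighbours outside $X$. Suppose
that $|X|>2k^3+k^2$ and that $Q$ has diameter at least $31(k+1)^2$. Then $Q$ has a
block system with a cyclic order, preserved or reversed by every automorphism,
such that the blocks have size at most $k/2$ and adjacent vertices lie in blocks
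at cyclic distance at most $k/2$. Moreover, $X$ lies in an interval of blocks
containing at most $k^3/2+k^2$ other vertices.
\end{theorem}

\subsection{Counting tools}

In a $\lambda$-edge-connected multigraph on at most $N$ vertices, at most
$N^{2\alpha}$ cuts have size at most $\alpha\lambda$, for each integer
$\alpha\ge1$ \cite{Kar}. Rounding boundaries up to multiples of $\lambda$ and
multiplying, as in \cite[Lemma~2.11]{CLZ}, gives the following.

\begin{lemma}\label{lem:karger}
For $h\ge1$, such a multigraph has $N^{O(h)}$ sequences of nonempty proper vertex
sets whose boundaries have total size at most $h\lambda$.
\end{lemma}

\begin{lemma}\label{lem:explore}
Mark $\rho$ vertices of a graph of maximum degree at most $\Delta$. The number of
sets of at most $z$ vertices, each component of which contains a marked vertex, is
at most $\sum_{i\le z}\binom{\rho+z\Delta}{i}$.
\end{lemma}

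\begin{proof}
Query the marked vertices, and the neighbours of each member found, in a fixed
order. There are at most $\rho+z\Delta$ queries, and the positions of the positive
answers determine the set.
\end{proof}

The next lemma improves on Lemma~\ref{lem:karger} when an approximate description
suffices. The idea of combining splitting-off with cut counting is due to Fung,
Hariharan, Harvey, and Panigrahi~\cite{FHHP}. Colours are taken from
$\{\lu,\ls\}\cup\mathbb N$, and a \emph{renaming} permutes $\mathbb N$.

\begin{lemma}\label{lem:net}
Let $K,\nu,\lambda\ge2$ and $N\ge\max\{K,\lambda\}$ be integers. Let $H$ be a
$\lambda$-edge-connected graph on at most $N$ vertices, partitioned into
\emph{tiles}, each of which is a single vertex or induces a
$\lambda$-edge-connected graph. Suppose that $|\partial X|\ge K\lambda$ whenever
$X$ contains $\nu$ tiles and is disjoint from $\nu$ tiles. Consider the colourings
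of $H$ with at most $b$ bichromatic edges. For some $z=O(K\nu(1+b/\lambda))$, the
following hold, with absolute implied constants.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $b<K\lambda$, each such colouring is constant outside $z$ tiles.
\item The colourings fall into classes within which any two agree, after renaming,
outside $z$ tiles. There are at most three classes if $b<K\lambda$, and
$N^{O(b/(K\lambda))}$ classes otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Nash-Williams and Tutte~\cite{NW}, $H$ has
$\lfloor\lambda/2\rfloor\ge\lambda/3$ edge-disjoint spanning trees. Fix a
representative in each tile. For each tree, fix a closed walk that uses each of
its edges twice, and order the tiles by the first visits to their representatives.

Given a colouring, choose a tree with at most $3b/\lambda$ bichromatic edges.
Along its order, the colour of the representative changes at most $6b/\lambda$
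times. At most $b/\lambda$ tiles are not monochromatic. Hence there are at most
$8b/\lambda$ \emph{breaks}, meaning pairs of consecutive tiles whose union is not
monochromatic. If $b<K\lambda$, all break-free runs of at least $\nu$ tiles have
the same colour. This proves (i), and also (ii) in this range, according as that
colour is $\lu$, $\ls$, or a number.

Let $b\ge K\lambda$. Cut the order into segments of $\nu$ tiles, discarding the
remainder. For some residue modulo $K$, the segments with that index residue
contain at most $8b/(K\lambda)$ breaks. Call the monochromatic ones among them
\emph{seeds}. Record the tree, the residue, and the non-monochromatic segments
with that residue. There are $N^{O(b/(K\lambda))}$ possibilities.

Contract each seed to a terminal. Any two terminals are $K\lambda$-edge-connected.
Now double all edges. Lov\'asz's theorem~\cite{Lov} says that the edges at a
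vertex of an Eulerian multigraph can be split off in pairs without changing the
edge-connectivity between any two other vertices. Splitting off all non-terminals
leaves a $2K\lambda$-edge-connected multigraph on the terminals, in which the
colour classes have total boundary at most $4b$. By Lemma~\ref{lem:karger}, the
seeds have $N^{O(b/(K\lambda))}$ colourings up to renaming. Record this colouring
too.

Two colourings with the same record agree on the seeds after renaming. They then
agree on every tile that is more than $(K+1)\nu$ positions from the end of the
order and from all breaks of either colouring.
\end{proof}

\section{Parity obstructions}\label{sec:obs}

From now on, $G$ is a connected simple vertex-transitive graph on a set $V$ of $n$
vertices, with degree $d\ge3$. As in~\cite{CLZ}, we use its bipartite double cover
$\widehat G$. This has sides $V_i=\{v_i:v\in V\}$ for $i=0,1$, and edges $u_0v_1$
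and $v_0u_1$ for each edge $uv$ of $G$. Each component is vertex-transitive and
projects onto $G$. There are two components, both isomorphic to $G$, if $G$ is
bipartite, and there is one otherwise. Fix a component $R$. The \emph{imbalance}
of $X\subseteq V(\widehat G)$ is $|X\cap V_0|-|X\cap V_1|$, and its \emph{forward}
edges are those from $X\cap V_0$ to $V_1\setminus X$. By regularity, a set of
imbalance $i$ has $(|\partial X|+id)/2$ forward edges.

\subsection{Barriers}

A \emph{labelling} is a map $\sigma:V\to\{\lu,\ls\}\cup\mathbb N$. Put
$U=\sigma^{-1}(\lu)$ and $S=\sigma^{-1}(\ls)$. The \emph{cells} are the singletons
in $S$ and the nonempty sets $\sigma^{-1}(i)$ with $i\in\mathbb N$; the latter are
\emph{numbered}. The \emph{surplus} $y(\sigma)$ is the number of cells minus
$|U|$.

An edge is \emph{plain} if it joins $U$ to $S$ or lies inside a numbered cell, and
is a \emph{defect} otherwise. It is \emph{forbidden} if it joins two different
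cells. Let $b(\sigma)$ count the defects, let $F(\sigma)$ be the set of forbidden
edges, and put $t(\sigma)=|F(\sigma)|$. Counting the edges that leave cells gives
\begin{equation}\label{eq:identity}
 2t(\sigma)=d\,y(\sigma)+2e(U)+\sum_{\text{cells }C}(|\partial C|-d).
\end{equation}
Colour $\widehat G$ by giving $v_0$ the colour $\sigma(v)$, and $v_1$ the same
colour with $\lu$ and $\ls$ exchanged. Call this colouring $\widehat\sigma$. An
edge is a defect exactly when its lifts are bichromatic. In particular, if
$b(\sigma)>0$, then $b(\sigma)\ge d/2$.

A \emph{barrier} is a labelling of surplus $2-\tau$ with at least two cells, all
odd, in which each numbered cell induces a connected nonbipartite graph. The next
lemma is essentially \cite[Lemmas~4.1--4.3]{CLZ}.

\begin{lemma}\label{lem:barrier}
Let $F$ be a minimal preclusion set of a parity-perfect spanning subgraph $\Gamma$
of $G$. Then $F=F(\sigma)\cap E(\Gamma)$ for a barrier $\sigma$ whose numbered
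cells are connected and nonbipartite in $\Gamma$.
\end{lemma}

\begin{proof}
Put $J=\Gamma-F$. Choose $U$, nonempty if $\tau=1$, to maximize $\odd(J-U)-|U|$,
and subject to this to be as large as possible. The maximum has parity $\tau$, and
restoring one edge lowers it by at most two. So it equals $2-\tau$, and each edge
of $F$ joins two components of $J-U$. These components are factor-critical:
otherwise $U$ could be enlarged by a vertex of an even component, or by a set
violating Tutte's criterion in an odd one. Take them as the cells, numbering those
with more than one vertex.
\end{proof}

For each such $F$ we fix one such $\sigma$ and call it \emph{the barrier of $F$}.

\begin{lemma}\label{lem:size}
Every barrier satisfies $t\ge d-1$ and $b\le C_1t$, where $C_1$ is absolute. In
particular, every preclusion set of $G$ has at least $d-1$ edges.
\end{lemma}

\begin{proof}
All terms in \eqref{eq:identity} are nonnegative, so $t\ge d$ if $n$ is even. Let
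$n$ be odd, so that $d\ge4$ and $G$ is irreducible and nonbipartite. A numbered
cell has boundary at least $2d-2$, which gives $t\ge d-1$. If there is no numbered
cell, then $\widehat\sigma^{-1}(\ls)$ has $n$ vertices, imbalance one, and
boundary $2(t+e(U))=4t-d$. Lemma~\ref{lem:cuts}(ii) gives $4t-d\ge3d-4$, as
required.

Since $e(U)\le t$, it remains to bound the total boundary of the numbered cells by
$O(t)$. By \eqref{eq:identity}, this bound holds for the cells with boundary at
least $4d/3$, and for a cell of size $n-1$. Call the other numbered cells
\emph{thin}, and suppose that there are $g\ge1$ of them. By
Lemma~\ref{lem:cuts}(i), they are unions of atoms of some size
$m<4d/3\le2d-2$.

Each edge inside an atom lies in at least $2d-2-m\ge d/6$ triangles. So each
vertex of $S$ lies in at least $d(d-1)/12$ triangles. Every such triangle contains
a forbidden edge or an edge inside $U$, and an edge lies in fewer than $d$
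triangles. Hence $|S|=O(t/d)$, and so $|U|\le g+O(t/d)$. An edge leaving a thin
cell is either forbidden or is the unique edge by which some vertex of $U$ leaves
its atom. Thus $dg\le2t+|U|$, which gives $g=O(t/d)$.
\end{proof}

Let $\Gamma,F,\sigma$ be as in Lemma~\ref{lem:barrier}, and let $\pi$ be any
labelling. A component $Y$ of $\Gamma[\{v:\pi(v)\ne\sigma(v)\}]$ is an
\emph{island} if every edge of $\Gamma$ meeting $Y$ is plain for $\pi$.

\begin{lemma}\label{lem:island}
An island meets either all edges of $F$ or none.
\end{lemma}

\begin{proof}
This is clear if the island $Y$ is a component of $\Gamma$, so assume that it has
outside neighbours in $\Gamma$. On these, $\sigma=\pi$. As $Y$ is connected, there
are two possibilities: $\pi$ equals a number $i$ on $Y$ and its neighbours, or
$\pi$ colours the edges at $Y$ properly with $\lu$ and $\ls$.

In both cases each cell of $\sigma$ meeting $Y$ lies in $Y$, because cells are
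connected. Let $y$ be the number of these cells minus $|U\cap Y|$, and let $F_Y$
consist of the edges of $F$ meeting $Y$. An edge of $\Gamma-F_Y$ leaving one of
these cells ends in $U\cap Y$. In the first case this holds because the outside
neighbours have label $i$. In the second case $\Gamma[Y]$ is bipartite, so $Y$
contains no numbered cell, and $\sigma$ is $\pi$ with $\lu$ and $\ls$ exchanged on
$Y$. The outside neighbours of $S\cap Y$ therefore lie in $S$.

If $y\ge1-\tau$, Lemma~\ref{lem:tutte} shows that $F_Y$ is a preclusion set, so
$F_Y=F$. Otherwise $y\le-\tau$, and we replace $\sigma$ by $\pi$ on $Y$. In the
first case the surplus rises by $-y$, and the cell $i$ becomes even only if $y$ is
odd. In the second case the surplus rises by $-2y$. Either way, the new labelling
has at least two cells, and its number of odd cells exceeds its number of labels
$\lu$ by at least $2-\tau$. Its forbidden edges in $\Gamma$ form
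$F\setminus F_Y$. By Lemma~\ref{lem:tutte} and minimality, $F_Y=\emptyset$.
\end{proof}

\subsection{Thick graphs and rings}

We choose absolute constants in the order
\[
 K,\quad\gamma,\quad d_0,\quad w,\quad\ell_0,\quad\nu_0,\quad\epsilon,\quad
 M,\quad n_0,
\]
each sufficiently large, or for $\gamma$ and $\epsilon$ sufficiently small, in
terms of $C_1$ and its predecessors. Put $\eta=\gamma/3\le0.01$ and
$\lambda=\lceil d/2\rceil$, and assume $n\ge n_0$. Implied constants may depend on
all these constants except $n_0$, unless we say otherwise.

We first define a block system of $\widehat G$, whose blocks we call \emph{units}.
If $d<d_0$, the units are single vertices. Let $d\ge d_0$, and start with $H=R$.
As long as $H$ has a cut of size less than $Kd$ with at least $3K$ vertices on
each side, replace $H$ by the graph induced on a $3K$-atom.

To analyse a step, suppose that $H$ is connected and vertex-transitive of degree
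at least $d/2$. Sets with between $3K$ and $6K$ vertices have boundary at least
$Kd$. So the $3K$-atom has more than $6K$ vertices, and it is a block by
Lemma~\ref{lem:atom}. Each of its vertices has fewer than $d/6$ neighbours outside
it in $H$. Its components thus have more than $d/3$ vertices, and so it is
connected by minimality. It follows that the degree drops by at most $3K$. The
order is below $Kd$ after the first step and at least halves in each step. Hence
there are at most $1+\log_2(3K)$ steps, and the degree does stay above $d/2$.

The units are the images of the final vertex set. Each is $\lambda$-edge-connected
and satisfies the hypothesis of Lemma~\ref{lem:net}, with singleton tiles and
$\nu=3K$. Each unit has boundary $O(d)$, and each vertex has $O(1)$ neighbours
outside its unit. These constants depend only on $K$.

The projections of the units are the \emph{bags}, and the nonempty sets
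$\{v:v_0\in B\}$, for units $B$, are the \emph{parts}. Both families are block
systems of $G$. An edge is \emph{internal} if its lifts lie inside units, and
\emph{external} otherwise. A \emph{link} is a nonempty set consisting of all
external edges between two given parts, which may coincide. If $d<d_0$, the links
are single edges. If $d\ge d_0$, the parts have at least $d/2$ vertices, and a bag
is either one part or two equal parts forming a bipartition of its internal edges.

Call $G$ \emph{thick} if $|\partial X|\ge Kd$ for every $X\subseteq V(R)$ that
contains $\nu_0$ units of $R$ and is disjoint from $\nu_0$ units of $R$. Otherwise
call $G$ a \emph{ring}.

\begin{lemma}\label{lem:ring}
If $G$ is a ring, there is a surjective \emph{height} function
$h:V\to\mathbb Z_\ell$, with $\ell_0\le\ell=O(n/d)$, such that:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item each fibre is a union of at most $w$ bags, and automorphisms act on heights
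by maps $i\mapsto\pm i+i_0$;
\item the heights of adjacent vertices differ by at most $w$, and two vertices
whose heights differ by at most one are joined by a path whose heights stay within
$w$ of theirs;
\item if $d\ge d_0$, every link has at least $\gamma d$ edges;
\item if $G$ is reducible, its atoms have even order.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\nu_0$, and when $d\ge d_0$ the
constants $C_2$ and $C_3$ depend only on $K$. Let $\widehat Q$ be the simple
quotient of $R$ by its $\nu$ units, and let $Q$ be the simple quotient of $G$ by
its bags. A set violating thickness splits at most $2K$ units. Removing these, and
complementing if necessary, gives a union $X$ of $z$ units with
$\nu_0\le z\le\nu/2$ and $|\partial X|=O(d)$.

We use the averaging argument of~\cite{BS,CSC}. Let $\varphi$ be a uniformly
random automorphism of $R$. Every edge orbit has at least $|V(R)|/2=\Omega(\nu d)$
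edges. So $\varphi(X)$ separates two given adjacent units with probability at most
$C_2/\nu$. Put $\rho_0=\lfloor z/(4C_2)\rfloor$. Given that $\varphi(X)$ contains
a fixed unit, it contains each unit within distance $\rho_0$ with probability at
least $3/4$. Hence balls of radius $\rho_0$ in $\widehat Q$ have at most
$4z/3<\nu$ vertices. For $1\le\rho\le\rho_0/4$, we can place at least
$\rho_0/(4\rho)$ disjoint balls of radius $\rho$ in such a ball, along a geodesic.
So balls of radius $\rho$ have at most $C_3\rho$ vertices in $\widehat Q$, and
therefore also in $Q$.

Take a constant $\rho_1$ much larger than $C_3^4$. Some ball in $Q$ of radius
between $\rho_1$ and $2\rho_1$ has at most $2C_3$ outside neighbours. Since
$|V(Q)|\ge\nu_0$ and $\nu_0$ is large, Theorem~\ref{thm:dm} applies to this ball.
Its cyclic system defines $h$ and gives (a) and the first part of (b). The ball
contains three consecutive fibres, so any two consecutive fibres have diameter at
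most $4\rho_1$ in $Q$. As bags are connected, this proves (b).

At most $2C_3$ links meet a part $P$. The images of any one of them under the
stabilizer of $P$ cover $P$. So that link has at least $|P|/(4C_3)$ edges, which
proves (c).

Atoms have diameter at most two, so each has a well-defined mean height. Assign to
each edge leaving an atom the change in mean height along it. The stabilizer of
the atom is transitive on these edges. Hence the changes are either all equal, or
are positive for exactly half of the edges. In the first case mean heights take at
most two values on all of $G$, which is impossible as $\ell$ is large. In the
second case (d) follows.
\end{proof}

\subsection{Barriers in a ring}

Let $\sigma$ be a barrier in a ring. A height $i$ is \emph{clean} if no defect has
an end with height within $10w$ of $i$. Its \emph{zone} is then the set of
vertices with heights within $5w$ of $i$. By Lemma~\ref{lem:ring}(b), no edge
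jumps over a zone, and any two vertices of a zone are joined by a path of plain
edges. So a zone either lies in one numbered cell or is properly coloured by $\lu$
and $\ls$.

A \emph{cluster} is the preimage of a maximal run of unclean heights. Every defect
lies in a cluster. If $G$ is thick, we declare $V$ to be the only cluster.

In a ring, only $O(t/d)$ heights are unclean. To see this for $d\ge d_0$, consider
a defect. Either $\widehat\sigma$ is not constant on a unit over one of its ends,
which gives at least $d/4$ defects in that bag, or its whole link consists of
defects. Now use Lemmas~\ref{lem:size} and~\ref{lem:ring}(c). The implied constant
does not depend on $\ell_0$.

\begin{lemma}\label{lem:two}
The forbidden edges of a barrier $\sigma$ in some two clusters, or in one cluster,
form a preclusion set of $G$. More precisely, one of the following holds.
\begin{enumerate}[label=\textup{(C\arabic*)}]
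\item The forbidden edges in one cluster form a preclusion set.
\item $G$ is a ring and $n$ is even. There is a labelling $\sigma^\dagger$ of
surplus two with odd cells, whose numbered cells have at least three vertices. Its
defects and forbidden edges are respectively defects and forbidden edges of
$\sigma$, and they lie in two clusters. Each of these clusters has zones in
different numbered cells of $\sigma^\dagger$ on its two sides.
\item $G$ is a ring and $n$ is odd. Some cluster has zones in different numbered
cells on its two sides, and meets no other cell and no vertex of $U$.
\item $G$ is a ring. Each cluster lifts to isomorphic copies of itself in $R$. Some
$X\subseteq V(R)$ has positive imbalance, contains a lifted zone, and is disjoint
from another. Its boundary lies in two lifted clusters, and its forward edges
project into $F(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
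If $V$ is the only cluster, then (C1) holds. So let $G$ be a ring with a clean
height.

\emph{Case 1: some zone is coloured by $\lu$ and $\ls$.}
By transitivity, every interval of $10w+1$ heights induces a bipartite graph.
Choose a base vertex at each height. Join consecutive base vertices, and join each
vertex to the base vertex of its height, by paths as in Lemma~\ref{lem:ring}(b).
With these paths, each edge forms a closed walk inside such an interval, and this
walk is even. Summing over the edges of a closed walk, we see that its parity
depends only on the parity of its winding number around $\mathbb Z_\ell$.

In particular, each odd cycle meets every zone, so there are no numbered cells.
Also, $R$ is either $G$ or the ring obtained by unrolling $G$ twice. The zones and
clusters lift accordingly.

The set $\widehat\sigma^{-1}(\ls)$ has positive imbalance, and its forward edges
project to forbidden edges. Choose a component $X'$ of it with positive imbalance;
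we may take $R$ to contain $X'$. Choose a component of $R-X'$ with negative
imbalance, and let $X$ be its complement in $R$. Then $X$ has positive imbalance,
and both $X$ and its complement are connected. Its boundary edges and forward
edges are boundary edges and forward edges of $\widehat\sigma^{-1}(\ls)$.

Deleting the projections of the forward edges of $X$ violates Hall's condition for
$\{v:v_0\in X\}$. Each lifted zone lies on one side of $X$. If they all lie on the
same side, connectivity confines $\partial X$ to one lifted cluster, and (C1)
holds. Otherwise the zones on each side are cyclically consecutive, and (C4)
holds.

\emph{Case 2: each zone lies in a numbered cell.}
Call a cell \emph{long} if it contains a zone, and \emph{short} otherwise. Each
short cell lies, together with its neighbours, in one cluster. For a cluster $I$,
let $y_I$ be its number of short cells minus $|U\cap I|$. If $I$ contains a short
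cell and $y_I\ge1-\tau$, then (C1) holds by Lemma~\ref{lem:tutte}. So assume that
all $y_I\le0$ and that, when $\tau=1$, a cluster with $y_I=0$ lies in the union of
the long cells.

If there are $\kappa$ long cells, then $\kappa+\sum_Iy_I=2-\tau$. This excludes
$\kappa=1$, since $U\ne\emptyset$ when $\tau=1$. Cells are connected, so the zones
of each long cell are cyclically consecutive. Thus exactly $\kappa$ clusters are
\emph{separating}, meaning that their two adjacent zones lie in different cells.
Let $I_1,\dots,I_g$ be the separating clusters with $y_I=0$, in cyclic order. We
have $g\ge1$, since $\sum_Iy_I>-\kappa$.

Let $X_i$ be the union of the long cells, short cells, and vertices of $U$ between
$I_i$ and $I_{i+1}$, excluding the short cells and vertices of $U$ in these two
clusters. Let $y_i$ be its number of cells minus $|U\cap X_i|$. Each further
separating cluster contributes at most $-1$, so $y_i\le1$. Also
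$y_i\equiv|X_i|\pmod2$ and $\sum_iy_i=2-\tau$.

If $\tau=0$, then $g\ge2$ and some $y_i=1$. Keep the short cells and the vertices
of $U$ in $I_i\cup I_{i+1}$. Make $X_i$ one numbered cell, and make all remaining
vertices another, which is odd by parity. This gives (C2), and
Lemma~\ref{lem:tutte} shows that $F(\sigma^\dagger)$ is a preclusion set.

If $\tau=1$, then $I_1$ satisfies (C3). If $g\ge2$, deleting the forbidden edges in
$I_1\cup I_2$ disconnects $G$. If $g=1$, then $y_1=1$ forces $y_I=-1$ for each
other separating cluster, and $y_I=0$ for each non-separating cluster. The latter
would contain no defect, so there are none. Let $I'$ be the cluster after $I_1$.
Apply Lemma~\ref{lem:tutte} to $U\cap I'$, the short cells in $I'$, and the long
cell between $I_1$ and $I'$. It shows that the forbidden edges in $I_1\cup I'$
form a preclusion set.
\end{proof}

\section{Random parity-perfectness}\label{sec:random}

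\subsection{Counting minimal obstructions}

Let $1/d\le p'\le1$. Put $\Delta=C_4p'd$, where $C_4\ge2$ is a constant such that
at most $C_4d/2$ edges leave each bag. A spanning subgraph $\Gamma$ is
\emph{$p'$-good} if the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item At most $\Delta$ edges of $\Gamma$ leave each vertex and each bag.
\item For each barrier $\sigma$, at most $2p'b(\sigma)$ defects belong to $\Gamma$.
If $I$ is $V$ or a cluster, and $I$ contains $t_I$ forbidden edges, then at least
$p't_I-\epsilon p't(\sigma)$ of them belong to $\Gamma$.
\end{enumerate}
A good graph contains a forbidden edge of every barrier. By
Lemma~\ref{lem:barrier} applied to $G$, it is therefore parity-perfect.

Let $F$ be a minimal preclusion set of a good graph. Let $F_*$ be the set of its
edges in a cluster of its barrier, chosen to make $|F_*|$ largest. By
Lemma~\ref{lem:two} and minimality, $F$ lies in at most two clusters. Hence
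\begin{equation}\label{eq:half}
 2|F_*|\ge|F|\ge(1-\epsilon)p't(\sigma).
\end{equation}

\begin{proposition}\label{prop:count}
Let $\Gamma$ be $p'$-good and $k\ge1$. There is a family $\mathcal F_k$ of subsets
of $E(\Gamma)$ with
\[
 |\mathcal F_k|\le
 \begin{cases}
 n\Delta^{O(1)},&k\le3,\\
 n^{1+k/100}\Delta^{O(k)},&k\ge4,
 \end{cases}
\]
that has the following property. If $F$ is a minimal preclusion set of $\Gamma$
whose barrier has $\lceil t/d\rceil=k$, then some member of $\mathcal F_k$ is a
subset of $F_*$ of size at least $(1-\epsilon)|F_*|$.
\end{proposition}

\begin{proof}
Each barrier $\sigma$ in question has at most $C_1kd$ defects. It therefore uses
$O(k)$ labels and has $O(k\Delta)$ defects in $\Gamma$. We repeatedly divide these
barriers into classes by recording information. First record an edge $e\in F_*$,
in at most $n\Delta$ ways.

\emph{Step 1: locating the bags.}
Suppose that $G$ is thick. Apply Lemma~\ref{lem:net} to the colourings
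$\widehat\sigma$ of $R$, with the units as tiles, and fix a member $\sigma'$ of
each class. Given $\sigma$ in that class, rename $\sigma'$ so that the two differ
on only $O(k)$ bags, which we call \emph{wrong}. Join two bags if an edge of
$\Gamma$ runs between them. Mark the bags meeting $e$ or a defect of $\sigma'$ in
$\Gamma$. Let $\mathcal A$ be the union of those components of the graph on the
wrong bags that contain a marked bag. By (G1) and Lemma~\ref{lem:explore}, there
are $\Delta^{O(k)}$ possibilities for $\mathcal A$.

If $G$ is a ring, let $\mathcal A$ be the set of bags in the cluster containing
$e$. This is an interval of $O(k)$ heights, so there are $O(k^2)$ possibilities.
In both cases $|\mathcal A|=O(k)$. Record $\mathcal A$, and let $D$ be the union
of its bags.

\emph{Step 2: approximating inside the bags.}
For each bag in $\mathcal A$, fix a unit over it. Record the number of bichromatic
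edges in that unit, rounded up to a multiple of $\lambda$. This can be done in
$2^{O(k)}$ ways. If $d\ge d_0$, also record the class of $\widehat\sigma$ on each
of these units given by Lemma~\ref{lem:net}. Fix a member $\sigma''$ of each
resulting class. After renaming $\sigma''$ separately on each bag of $\mathcal A$,
it agrees with $\sigma$ on all but $O(k)$ vertices of $D$.

Together, our applications of Lemma~\ref{lem:net} contribute a factor
$3^{O(k)}(2n)^{O(C_1k/K)}$, where the implied constant in the second exponent is
absolute. Since $K$ is large, this is at most $3^{O(k)}n^{k/100}$. If $k\le3$, all
the bounds on bichromatic edges are below $K\lambda$, and the factor is $O(1)$.

\emph{Step 3: locating the errors.}
Let $\pi$ be the renamed $\sigma''$ on $D$. Outside $D$, let it be the renamed
$\sigma'$ if $G$ is thick, and $\sigma$ if $G$ is a ring. Put
$W=\{v:\pi(v)\ne\sigma(v)\}$. By the choice of $\mathcal A$, each component of
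$\Gamma[W]$ either lies in $D$ or is an island missing $e$.

Mark the ends of $e$, of the defects of $\sigma''$ in $\Gamma$, and of the edges of
$\Gamma$ leaving bags of $\mathcal A$. These $O(k\Delta)$ vertices are determined
by the record. Let $Z$ be the union of the components of $\Gamma[W]$ that lie in
$D$ and contain a marked vertex. Then $|Z|=O(k)$, so by Lemma~\ref{lem:explore}
there are $\Delta^{O(k)}$ possibilities for $Z$. Record it.

Every other component of $\Gamma[W]$ is an island missing $e$. By
Lemma~\ref{lem:island}, it meets no edge of $F$. Let $\pi^*$ equal $\sigma$ on $Z$
and $\pi$ elsewhere. Edges of $\Gamma$ meeting those islands are plain for
$\pi^*$, and all other edges of $\Gamma$ have the same end labels under $\pi^*$ as
under $\sigma$. Thus $F(\pi^*)\cap E(\Gamma)=F$.

\emph{Step 4: reading off the edges.}
Put $V^*=V$ if $G$ is thick, and $V^*=D$ if $G$ is a ring, so that $F_*$ is the
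set of edges of $F$ inside $V^*$. The record determines a partition of $V^*$ into
$O(k)$ sets on which $\pi^*$ is constant. It consists of the singletons of $Z$,
the label classes of $\sigma''$ within each bag of $\mathcal A$ with $Z$ removed,
and the label classes of $\sigma'$ on $V^*\setminus D$. Here we use that a unit
with $b$ bichromatic edges has $O(1+b/\lambda)$ colours.

Map the numbers used by $\pi^*$ independently and uniformly into
$\{1,\dots,\lceil1/\epsilon\rceil\}$. No edge becomes forbidden, and each edge of
$F_*$ stays forbidden with probability at least $1-\epsilon$. So some outcome
retains at least $(1-\epsilon)|F_*|$ edges of $F_*$. Record the new labels of the
$O(k)$ sets, in $2^{O(k)}$ ways, and put the resulting set of forbidden edges of
$\Gamma[V^*]$ into $\mathcal F_k$.
\end{proof}

\subsection{Small barriers}

Call a barrier \emph{small} if $t\le2.2d$ and each cluster contains at most
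$(1+2\eta)d$ forbidden edges. Call an edge set \emph{trivial} if it contains all
but at most $\tau$ of the edges at some vertex.

We first describe how to round a labelling when $d\ge d_0$. Error terms $O(1)$ in
this subsection that are compared with $d$ depend only on $K$. Let $\sigma$ have
at most $3C_1d$ defects, and let its numbered cells have at least three vertices.
Give each unit its majority colour under $\widehat\sigma$. By
Lemma~\ref{lem:net}(i), this changes $O(1)$ colours. The result is $\widehat\pi$
for a labelling $\pi$, the \emph{rounding} of $\sigma$.

The labelling $\pi$ is constant on parts and has no internal defect, so its
forbidden edges form a union of links. In each bag it is either a constant number
or takes the values $\lu$ and $\ls$ equally often. Hence its surplus is its number
$\kappa$ of numbered cells, and \eqref{eq:identity} becomes
\begin{equation}\label{eq:pure}
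 2t(\pi)=2e(\pi^{-1}(\lu))+\sum_{\text{numbered cells }C\text{ of }\pi}|\partial C|.
\end{equation}
Let $Y=\{v:\pi(v)\ne\sigma(v)\}$. A vertex $v\in Y$ is \emph{heavy} if
$\sigma(v)\ne\lu$ and $\pi(v)\ne\ls$, and \emph{light} otherwise. A heavy vertex
lies on $d-O(1)$ internal edges that are forbidden for $\sigma$. Only $O(1)$
external edges meet $Y$. Therefore
\begin{equation}\label{eq:heavy}
 t(\sigma)\ge t(\pi)+d\cdot\#\{\text{heavy vertices}\}-O(1),
\end{equation}
and the same holds within each cluster. In passing from $\pi$ to $\sigma$, a light
vertex either enters $U$ or moves from $S$ to a numbered cell. A new numbered cell
needs at least three such vertices. So
\begin{equation}\label{eq:light}
 y(\sigma)\le\kappa-\tfrac23|Y|\qquad\text{if no vertex is heavy.}
\end{equation}

\begin{lemma}\label{lem:local}
If $d\ge d_0$, every preclusion set of $G$ with at most $1.1d$ edges is trivial or
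contains the boundary of an atom.
\end{lemma}

\begin{proof}
We may assume that the set is minimal. Let $\sigma$ be its barrier and $\pi$ the
rounding. By \eqref{eq:heavy}, at most one vertex is heavy.

Suppose that $v$ is heavy, so that $t(\pi)\le0.1d+O(1)$. By \eqref{eq:pure}, $\pi$
has no numbered cell other than possibly $V$, and so $b(\pi)=2t(\pi)<d/2$. Hence
$\pi$ has no defect. If $\pi$ is constant, the cells of $\sigma$ are $\{v\}$ and
one other, so $|U|=\tau$ and $F(\sigma)$ is trivial. Otherwise $\pi$ is a proper
colouring of $G$. Then $\sigma$ has no numbered cells and $n$ is even. Each light
vertex lowers the surplus by two, so there are none, and all edges at $v$ are
forbidden.

Now suppose that no vertex is heavy. If $n$ is odd, then the bags are odd and
$\pi$ uses only numbers. As $U\ne\emptyset$, we have $Y\ne\emptyset$, and
\eqref{eq:light} gives $\kappa\ge2$. Irreducibility and \eqref{eq:pure} now give
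$t(\pi)\ge2d-2$, a contradiction.

So $n$ is even. By \eqref{eq:light} and \eqref{eq:pure}, $\kappa=2$ and
$Y=\emptyset$. The numbered cells are odd unions of bags, so the bags are odd and
$U=S=\emptyset$. Thus $F(\sigma)=\partial C$ for an odd set $C$. By
Lemma~\ref{lem:cuts}(i), $C$ is a union of atoms, whose order $m\ge d$ must be
odd.

The stabilizer of an atom is transitive on its $m$ outgoing edges. So the simple
quotient by the atoms is edge-transitive, its degree $d'$ divides $m$, and each of
its edges represents $m/d'$ edges of $G$. If $d'=1$, then $C$ is an atom.
Otherwise $d'\ge3$, and $C$ gives a cut of size at most $1.1d'<2d'-2$ in an
irreducible graph. So $C$ or its complement is an atom.
\end{proof}

\begin{proposition}\label{prop:small}
There is a family $\mathcal Z$ of $O(n/d)$ edge sets, each with at least $d-1$
edges, such that for every small barrier $\sigma$ the set $F(\sigma)$ is trivial
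or contains a member of $\mathcal Z$.
\end{proposition}

\begin{proof}
Put the following sets into $\mathcal Z$.
\begin{itemize}
\item If $G$ is reducible, take the boundaries of the atoms. There are at most
$n/d$.
\item If $G$ is a ring, the clusters of small barriers have at most some constant
number $w'$ of heights. Take all unions of links that lie within $w'$ consecutive
heights and have at least $d-1$ edges. There are $O(\ell)=O(n/d)$.
\item If $G$ is thick and $d<d_0$, take all minimal preclusion sets of $G$ with at
most $1.1d$ edges. Since $\epsilon<1/(2d_0)$, these belong to
$\mathcal F_1\cup\mathcal F_2$ for $\Gamma=G$ and $p'=1$. So there are $O(n)$.
\end{itemize}
We follow the cases of Lemma~\ref{lem:two}. In case (C1), use
Lemma~\ref{lem:local} if $d\ge d_0$, and Lemma~\ref{lem:size} otherwise.

For (C2) and (C3) we need an observation. Let $d\ge d_0$, and consider
$\sigma^\dagger$ or $\sigma$ respectively, with rounding $\pi$. Let $I$ be a
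cluster whose adjacent zones lie in different numbered cells. We claim that $I$
contains no heavy vertex. Suppose that $\pi$ had no forbidden edge in $I$. The
vertices of $I$ with $\pi$-label $\ls$ would then have all their neighbours among
the equally many with $\pi$-label $\lu$. As $G$ is regular and connected, both
sets would be empty. But then a path through $I$ between the two zones would
contain a forbidden edge. So $\pi$ has a forbidden link in $I$, with at least
$\gamma d=3\eta d$ edges. The claim follows from \eqref{eq:heavy} and smallness.

\emph{Case (C2).} By Lemmas~\ref{lem:cuts}(i) and~\ref{lem:ring}(d), each numbered
cell of $\sigma^\dagger$ has boundary at least $2d-2$. So \eqref{eq:identity}
gives $t(\sigma^\dagger)\ge2d-2$, and one cluster contains at least $d-1$ of these
edges. This suffices if $d<d_0$. If $d\ge d_0$, a third numbered cell would give
$t(\sigma^\dagger)\ge2.5d-3$, so there are only two. No vertex is heavy, so
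\eqref{eq:light} gives $Y=\emptyset$. Hence the forbidden edges in that cluster
form a union of links.

\emph{Case (C3).} Let $F_I$ be the set of forbidden edges in the given cluster
$I$. As $\ell$ is large, some automorphism moves $I$ to a distant interval. Then
$F_I$ and its image together form a cut with at least two vertices on each side.
Since $G$ is irreducible, $|F_I|\ge d-1$. If $d\ge d_0$, every vertex of
$Y\cap I$ would be heavy. So $Y\cap I=\emptyset$, and $F_I$ is a union of links.

\emph{Case (C4).} If $d\ge4$, Lemma~\ref{lem:cuts}(ii) gives
$|\partial X|\ge3d-4$, so $X$ has at least $2d-2$ forward edges. If $d=3$, it has
at least $d=2d-3$. In either case one lifted cluster contains at least $d-1$ of
them, which suffices for $d<d_0$.

Let $d\ge d_0$. The set $X$ has at most $2.2d$ forward edges, so
$|\partial X|\le4.4d$. By Lemma~\ref{lem:net}(i), it differs in $O(1)$ vertices
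from a nonempty proper union $X'$ of units. The set $X'$ has imbalance zero, and
$R$ is triangle-free, so $X'$ has $|\partial X'|/2\ge d-1$ forward edges. They
project to whole links.

Each vertex of $X\triangle X'$ changes the imbalance by $\pm1$, and one that
raises it lies on $d-O(1)$ forward edges of $X$ inside its unit. There is at least
one vertex of this kind. Two would give $3d-O(1)$ forward edges in all, which is
too many. As $X$ has positive imbalance, $X\triangle X'$ is therefore a single
vertex. By smallness and Lemma~\ref{lem:ring}(c), its lifted cluster contains no
forward edge of $X'$. So all forward edges of $X'$ lie in the other lifted cluster
and are forward edges of $X$. They project to a member of $\mathcal Z$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:hitting}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $c=\eta/2$. If $d\le2$, the probability is at most $nq$. If $d\ge3$ and
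$n<n_0$, it is $O(q^{d-1})$ by Lemma~\ref{lem:size}. Put $x=q^d$. The bound is
trivial if $x=0$ or $x>n^{-1/2}$. So assume that $d\ge3$, $n\ge n_0$, and
$0<x\le n^{-1/2}$. Put
\[
 p'=\min\{1,Mp\},\qquad\Gamma=G_{p'}.
\]
Since $pd\le\log(1/x)$, we have $\Delta=O(\log(1/x))$.

We first show that $\Gamma$ is $p'$-good with probability at least $1-x^2$, by the
sampling argument of Karger~\cite{Kar}. This is clear if $p'=1$. Otherwise
$p'd\ge\frac M2\log(1/x)$. By Lemma~\ref{lem:size} and Lemma~\ref{lem:karger}
applied to $R$, there are $n^{O(k)}\le x^{-O(k)}$ barriers with
$\lceil t/d\rceil=k$, up to renaming. The implied constants here do not depend on
$M$. Each of these barriers has at most $n$ clusters and satisfies $t\ge kd/3$. By
Chernoff's bounds, each condition in (G2) fails for it with probability at most
$x^{\epsilon^2Mk/20}$. Each condition in (G1) fails with probability at most
$x^{M/6}$. A union bound proves the claim, as $M$ is large.

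Condition on a good $\Gamma$. Its edges lie in $G_p$ independently with
probability $p/p'$. So a given set of $f$ edges of $\Gamma$ is disjoint from $G_p$
with probability
\[
 (1-p/p')^f\le x^{(1-\epsilon)f/(p'd)}.
\]
For $p'=1$ this is immediate, and otherwise it follows from
$e^{-p}\le q^{1-p}$ and $p\le1/M\le\epsilon$.

Call a minimal preclusion set $F$ of $\Gamma$ \emph{large} if
$|F_*|\ge(1+\eta)p'd$. If its barrier has $\lceil t/d\rceil=k$, then
\eqref{eq:half} also gives $|F_*|\ge(1-\epsilon)(k-1)p'd/2$. By
Proposition~\ref{prop:count}, the probability that some large $F$ is disjoint from
$G_p$ is at most
\[
 n\Delta^{O(1)}x^{(1-\epsilon)^2(1+\eta)}
 +\sum_{k\ge4}n\Delta^{O(k)}x^{-k/50+0.49(k-1)}
 =O(nx^{1+c}).
\]
Here we used $n^{k/100}\le x^{-k/50}$, $\Delta=O(\log(1/x))$, and
$x\le n_0^{-1/2}$.

Suppose now that $\Gamma$ is good and that every large $F$ meets $G_p$. Let
$r\ge p$ be such that $\delta(G_r)>\tau$ and $G_r$ is not parity-perfect. Since
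$\Gamma$ is parity-perfect, $G_r\subseteq\Gamma$, and some minimal preclusion set
$F$ of $\Gamma$ is disjoint from $G_r$. This set is not large. By \eqref{eq:half}
and (G2), its barrier $\sigma$ is small.

The whole of $F(\sigma)$ is disjoint from $G_r$, because
$F(\sigma)\cap E(\Gamma)=F$. So $F(\sigma)$ is not trivial, and by
Proposition~\ref{prop:small} some member of $\mathcal Z$ is disjoint from $G_p$.
The unconditional probability of this last event is $O(nq^{d-1}/d)$. Adding the
three probabilities proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hitting}]
In both cases $d\to\infty$. Let $\omega\to\infty$ with $\omega\le\log n$, and with
$\omega=o(dn^{-1/d})$ for even $n$ and $\omega=o(d)$ for odd $n$. Choose $p$ so
that $n\Prob(\Bin(d,p)\le\tau)=\omega$. Then
\[
 q^d\le\omega/n\le(1+pd)q^{d-1}.
\]
For large $n$, this gives $1/2\le pd=O(\log n)$ and $q\ge n^{-1/2}$.

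The number of vertices of degree at most $\tau$ in $G_p$ has mean $\omega$. The
indicators of nonadjacent vertices are independent. Those of adjacent vertices
have covariance
\[
 pq\,\Prob(\Bin(d-1,p)=\tau)^2\le(p/q)(\omega/n)^2.
\]
The variance is thus at most $\omega+\omega^2pd/(nq)=o(\omega^2)$. So
$\delta(G_p)\le\tau$ with high probability.

It remains to check that the bound in Theorem~\ref{thm:main} tends to zero. We
have $nq^{(1+c)d}\le\omega(\omega/n)^c\to0$. For even $n$ we have $q\ge n^{-1/d}$,
so $nq^{d-1}/d=\omega/(dq)\to0$. For odd $n$ we have
$nq^{d-1}/d\le\omega/(d^2p)\le2\omega/d\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{The degree conditions are best possible}

\begin{proposition}\label{prop:sharp}
Let $d\ge4$ be even, and let $G=C_\ell\mathbin{\square}K_{d-1}$, with
$n=\ell(d-1)\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $n$ is even and $dn^{-1/d}=O(1)$, or that $n$ is odd and
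$d=O(1)$. Then the two hitting times in Corollary~\ref{cor:hitting} differ with
probability bounded away from zero.
\item If $n$ is even and $dn^{-1/d}\to0$, then for some $p$ with $nq^d\to0$, the
graph $G_p$ has no perfect matching with high probability.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses give $d=O(\log n)$. Choose $p$ with $\ell q^{d-1}=\mu$. Each of the
$\ell$ matchings between consecutive cliques is entirely deleted with probability
$\mu/\ell$, independently. If two deleted matchings enclose an odd number of
cliques, then $G_p$ is not parity-perfect. Also
\[
 nq^d=(d-1)\mu q\le2\mu^{1+1/d}dn^{-1/d}.
\]
For (ii), let $\mu\to\infty$ slowly. With high probability some matching in an odd
position and some matching in an even position are deleted.

For (i), let $\mu$ be a small constant. With probability bounded away from zero,
exactly two matchings are deleted and they enclose an odd number of cliques.
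Condition on this pair. Knowing that the other matchings are not entirely deleted
can only increase degrees stochastically. So the expected number of vertices of
degree at most $\tau$ is at most
\[
 n\Prob(\Bin(d,p)\le\tau)+4d\,\Prob(\Bin(d-2,p)\le\tau)=O(\mu)+o(1).
\]
By Markov's inequality, $\delta(G_p)>\tau$ with conditional probability at least
$1/2$.
\end{proof}

\subsection{Further questions}

Corollary~\ref{cor:exponent} leaves open the case in which both $N$ and $A$ are
bounded, and our constant $N_0$ is very large. The identity $C_*(A)=2A+2$ for all
$A>0$ is equivalent to a positive answer to the following question.

\begin{problem}
Is $\Prob(G_p\text{ is not parity-perfect})\le nq^{d/2}$ for every connected simple
vertex-transitive graph and every $p$?
\end{problem}

We have not treated the second theorem of~\cite{CLZ}, on packings of $2$-factors,
and Conjecture~\ref{conj:ham} remains open. Corollary~\ref{cor:hitting} suggests
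an intermediate step.

\begin{problem}
For connected vertex-transitive hosts with $d/\log n\to\infty$, does a $2$-factor
appear, with high probability, as soon as the minimum degree reaches two?
\end{problem}

\end{document}
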